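\documentclass[12pt,twoside]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\nome}{\mathfrak{q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large Twist and Invariant Tori \\
              of the Even Periodic Fermi--Pasta--Ulam Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
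We consider periodic Fermi--Pasta--Ulam chains with an even number of
particles near their equilibrium.
The normal form of order four is resonant but integrable.
We prove that it is non-degenerate, both in the sense of Kolmogorov and
iso-energetically, unless the cubic and the quartic coefficient of the
potential both vanish.
Hence quasi-periodic motions fill a proportion of the energy surface
that tends to one as the energy tends to zero.
This settles Nishida's conjecture for even periodic chains, without
exceptional parameter values.
\end{abstract}

\section{Introduction}
\label{Introduction}

\noindent
Let $N$ particles of unit mass form a ring in which neighbours interact
through a real analytic potential
\begin{displaymath}
   V(r) \;=\; \frac{1}{2} r^2 + \frac{\alpha}{6} r^3
   + \frac{\beta}{24} r^4 + O(r^5) .
\end{displaymath}
This is the periodic version of the chain of Fermi, Pasta and
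Ulam~\cite{FPU}, with Hamiltonian
\begin{equation}
\label{chain}
   H(q,p) \;=\; \sum_{j \in \Z/N\Z}
   \left( \frac{1}{2} p_j^2 + V(q_{j+1} - q_j) \right) .
\end{equation}
We reduce the translation symmetry by putting $\sum q_j = \sum p_j = 0$.
What remains is a system in $n = N-1$ degrees of freedom with an
elliptic equilibrium at the origin, of frequencies
\begin{displaymath}
   \omega_k \;=\; 2 \sin \frac{k\pi}{N} , \qquad k = 1, \ldots, n .
\end{displaymath}

Nishida~\cite{Nis} proposed to explain the lack of equipartition at low
energy by {\sc kam}~theory.
He treated chains with fixed ends and had to assume that the frequencies
satisfy no resonance of low order.
The claim that most motions of low energy are quasi-periodic without
this assumption has become known as Nishida's conjecture.
For the ring the assumption never holds, since $\omega_k = \omega_{N-k}$.

In case $N$ is odd, Rink~\cite{Rin01} showed that the discrete
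symmetries of~\eqref{chain} remove all resonant terms from the normal
form of order~$4$.
The latter is then a quadratic polynomial in the harmonic actions, and
non-degeneracy is a question about one constant matrix.
This was answered in~\cite{Rin01} for $\alpha = 0$.
For $\alpha \neq 0$ Henrici and Kappeler~\cite{HK08} obtained
non-degeneracy for all but finitely many values of~$\beta/\alpha^2$.
The chain with fixed ends behaves in the same way, see
\cite{Rin06, HK09}.

In case $N$ is even, resonant terms do survive.
The normal form of order~$4$ is nevertheless integrable, as proven
in~\cite{Rin01} for $\alpha = 0$ and in~\cite{HK09} in general.
It can have separatrices and monodromy~\cite{Rin02, HK09}, and its
actions are elliptic integrals that depend on $N$ and
on~$\beta/\alpha^2$.
To our knowledge its non-degeneracy, and with it Nishida's conjecture
for these chains, has remained open.
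The aim of this paper is to close this gap.

For small $E > 0$ let $\Sigma_E$ be the component of $\{ H = E \}$ that
surrounds the equilibrium, with its normalized Liouville measure.
By a \emph{quasi-periodic torus} we mean an invariant analytic
Lagrangean torus on which the flow is analytically conjugate to a linear
flow with Diophantine frequencies.
For $1 \le k \le N/2$ let $E_k$ denote the harmonic energy contained in
the modes of frequency~$\omega_k$.

\begin{theorem}
\label{main}
Let $N \ge 4$ be even and $(\alpha, \beta) \neq (0,0)$.
For every $\delta > 0$ there is $E_* > 0$ such that for all
$0 < E < E_*$ the surface~$\Sigma_E$ contains a union of quasi-periodic
tori of measure at least $1 - \delta$.
On each of these tori every~$E_k$ varies by less than~$\delta E$.
\end{theorem}

\noindent
There is no condition on the arithmetic of~$N$, on the ratio
$\beta/\alpha^2$ or on the higher order terms of~$V$.

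\begin{remark}
Theorem~\ref{main} covers the rings with $N = 16, 32, 64$ and
$\beta = 0$, for which wave turbulence theory predicts equipartition
through exact six-wave resonances~\cite{OVPL}.
For fixed~$N$ such a mechanism can thus only act on a part of~$\Sigma_E$
whose measure vanishes in the limit $E \to 0$.
\end{remark}

\noindent
As a by-product we remove the exceptional parameter values of
\cite{Rin06, HK09} for the chain with fixed ends.

\begin{theorem}
\label{others}
Consider a chain with fixed ends and $(\alpha, \beta) \neq (0,0)$, or a
ring with $N$ odd and $(\beta - \alpha^2) \sin^2 (k\pi/N) \neq \alpha^2$
for $k = 1, \ldots, n$.
Then quasi-periodic tori fill a proportion of the region enclosed
by~$\Sigma_E$ that tends to~$1$ as $E \to 0$.
\end{theorem}

\noindent
That logarithmic singularities of the actions force non-degeneracy is an
idea of Kn\"orrer~\cite{Kno}, developed further
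in~\cite{Zun96, Rin04, Zun07}.
For an approach through the complex geometry of elliptic integrals see
Horozov~\cite{Hor}.
Here we need every family of tori, for all parameter values, whether or
not that family approaches a suitable real singular fibre.
We therefore continue the actions to \emph{complex} critical values of
the energy.
An argument on monodromy shows that every real family acquires a
logarithm there, so that the real bifurcation diagram is never needed.

In section~\ref{Kinematics} we split the normal form into blocks and
reduce each block to one degree of freedom.
The reduced equations are brought into elliptic form in
section~\ref{Dynamics}, and section~\ref{Critical values} computes the
twist of their critical values.
Section~\ref{Monodromy} transfers this twist to the regular tori.
Theorems \ref{main} and~\ref{others} are proven in section~\ref{Tori},
and section~\ref{Conclusions} lists what remains open.

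\section{Kinematics}
\label{Kinematics}

\noindent
Put $s_k = \sin (k\pi/N)$ and $c_k = \cos (k\pi/N)$.
The travelling waves of the harmonic chain provide linear complex
co-ordinates $z_k = \sqrt{I_k} \, \ee^{\ii \theta_k}$,
$k = 1, \ldots, n$, with canonical $(I, \theta)$, in which
\begin{displaymath}
   q_{j+1} - q_j \;=\; \frac{2}{\sqrt{N}} \sum_{k=1}^n \sqrt{s_k} \,
   \re \left( z_k \ee^{2\pi\ii jk/N} \right)
\end{displaymath}
and the quadratic part of~\eqref{chain} becomes $L = 2 \sum s_k I_k$.

\subsection{Normal form}

\noindent
We abbreviate
\begin{displaymath}
   \gamma \;=\; \beta - \alpha^2 , \qquad
   u_k \;=\; \alpha^2 - \gamma s_k^2 .
\end{displaymath}
In these terms the known normal form reads as follows.

\begin{theorem}[Henrici and Kappeler \cite{HK08, HK09}]
\label{nf}
Let $N \ge 4$ be even.
There is an analytic symplectic change of co-ordinates near the origin,
tangent to the identity, after which
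$H = L + \frac{1}{2N} K + O(|z|^5)$ with
\begin{equation}
\label{K}
\begin{aligned}
   K \;=\; \frac{\gamma}{4} L^2 + \frac{1}{2} \sum_{k=1}^n u_k I_k^2
   \;&+\; 4 \gamma \!\! \sum_{1 \le k < N/4} \!\! s_k c_k
   \re \left( z_k \bar{z}_{N-k} \bar{z}_{N/2+k} z_{N/2-k} \right) \\
   \;&+\; \frac{\gamma}{2} \re \left( z_{N/4}^2 \bar{z}_{3N/4}^2 \right) .
\end{aligned}
\end{equation}
The last term is present only if $4$ divides~$N$.
For odd~$N$ the same statement holds with only the first two terms
of~\eqref{K}.
\end{theorem}

\noindent
The signs of the resonant terms depend on the choice of the phases of
the~$z_k$ and play no r\^ole for theorem~\ref{main}.
If $\gamma = 0$, then $K = \frac{1}{2} \alpha^2 \sum I_k^2$ is already
given in action variables.
Until section~\ref{twist} we therefore assume that $N$ is even and
$\gamma \neq 0$.

The modes fall into \emph{blocks}: the single mode~$N/2$, the pair
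$(N/4, 3N/4)$ if $4$ divides~$N$, and the quadruples
$(k, N-k, N/2+k, N/2-k)$ with $1 \le k < N/4$.
Correspondingly
\begin{equation}
\label{blocks}
   L \;=\; \sum_b L_b , \qquad
   K \;=\; \frac{\gamma}{4} L^2 + \sum_b K_b ,
\end{equation}
where $L_b$ and~$K_b$ only involve the modes of the block~$b$.
For the single mode
\begin{equation}
\label{single}
   L_b \;=\; 2 I_{N/2} , \qquad
   K_b \;=\; \tfrac{1}{2} (\alpha^2 - \gamma) I_{N/2}^2 .
\end{equation}

\subsection{Reduction}
\label{Reduction}

\noindent
Each of the other blocks has a torus symmetry that leaves one degree of
freedom.
We reduce it by means of invariants, see~\cite{CB}.
Within a block we number the modes $1, 2, \ldots$ in the order in which
they are listed above.

For a quadruple write $s = s_k$ and $c = c_k$, so that $0 < s < c$.
The momenta
\begin{displaymath}
   \mu_1 = \frac{I_1 + I_2}{2} , \qquad
   \mu_2 = \frac{I_3 + I_4}{2} , \qquad
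   \mu_3 = \frac{I_1 - I_2 + I_3 - I_4}{2}
\end{displaymath}
commute with~$K_b$ and generate a $\T^3$--action.
The remaining invariants are $x = \frac{1}{2}(I_1 - I_2)$ and
$X + \ii Y = z_1 \bar{z}_2 \bar{z}_3 z_4$, subject to the syzygy
\begin{equation}
\label{syzygy}
   X^2 + Y^2 \;=\; (\mu_1^2 - x^2) \left( \mu_2^2 - (\mu_3 - x)^2 \right) .
\end{equation}
The argument of $X + \ii Y$ is the angle conjugate to~$x$.
We have $L_b = \sigma \cdot \mu$ with $\sigma = (4s, 4c, 0)$, and
\begin{equation}
\label{quadruple}
   K_b \;=\; u (\mu_1^2 + x^2) + v \left( \mu_2^2 + (\mu_3 - x)^2 \right)
   + 2 w X
\end{equation}
where $u = \alpha^2 - \gamma s^2$, $v = \alpha^2 - \gamma c^2$ and
$w = 2 \gamma s c$.
All we need to know about these constants is
\begin{equation}
\label{uvw}
   u \neq v , \qquad w \neq 0 , \qquad \sigma_1 \sigma_2 \neq 0 .
\end{equation}

For the pair there is one momentum $\mu = \frac{1}{2}(I_1 + I_2)$.
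The invariants $x = \frac{1}{2}(I_1 - I_2)$ and
$X + \ii Y = z_1 \bar{z}_2$ satisfy $X^2 + Y^2 + x^2 = \mu^2$.
Here $L_b = \sigma \mu$ with $\sigma = \sqrt{8}$, and
\begin{equation}
\label{pair}
   K_b \;=\; \lambda_1 X^2 + \lambda_2 Y^2 + \lambda_3 x^2 , \qquad
   (\lambda_1, \lambda_2, \lambda_3) \;=\;
   (\alpha^2, \, \alpha^2 - \gamma, \, 2\alpha^2 - \gamma) ,
\end{equation}
is an Euler top.
We call the pair \emph{asymmetric} if the $\lambda_i$ are distinct,
i.e.\ if $\alpha \neq 0$ and $\gamma \neq \alpha^2$.

\subsection{Actions}
\label{Actions}

\noindent
The integrals $\mu$ and~$K_b$ of a block are independent commuting
polynomials with compact joint level sets.
Hence an open set of full measure is fibred by Liouville tori.
Near such a torus we take as actions the integrals of
$\frac{1}{2\pi} \sum I_k \, \dd\theta_k$ over a basis of cycles.
Up to a constant linear change these are $\mu$ and one further
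action~$J$, which satisfies
\begin{equation}
\label{period}
   \frac{\partial K_b}{\partial J} \;=\; \frac{2\pi}{T} ,
\end{equation}
where $T$ is the period of the reduced orbit.

The actions of all blocks together form local analytic actions
$A \in \R^n$ of the normal form, and $L$ is a linear function of~$A$.
A dilation $z \mapsto rz$ maps tori to tori and multiplies $A$ by~$r^2$
and $K$ by~$r^4$.
Therefore
\begin{equation}
\label{euler}
   A \cdot \nabla K(A) \;=\; 2 K(A) .
\end{equation}

Let $f$ be a function on a vector space with a distinguished linear
form~$\sigma$.
We measure its twist by the two determinants
\begin{displaymath}
   D(f) \;=\; \det f'' , \qquad B(f) \;=\; \sigma^T \adj(f'') \, \sigma .
\end{displaymath}
The linear form is always $L_b$ for a block and $L$ for the whole chain.
Kolmogorov's condition is $D(f) \neq 0$.
The iso-energetic condition $B(f) \neq 0$ says that $f''$ is
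non-degenerate on~$\ker \sigma$.
A linear change of variables multiplies $D$ and~$B$ by the same non-zero
constant, and
\begin{equation}
\label{bordered}
   \det \begin{pmatrix} f'' & \sigma \\ t_1 \sigma^T & t_0 \end{pmatrix}
   \;=\; t_0 D(f) - t_1 B(f) .
\end{equation}

\section{Dynamics}
\label{Dynamics}

\noindent
We now show that the period in~\eqref{period} is a complete elliptic
integral.
The value of~$K_b$ is denoted by~$h$.

\subsection{The quadruples}

\noindent
On the reduced phase space~\eqref{syzygy}, away from $X = Y = 0$, we use
the complex variable
\begin{displaymath}
   \tau \;=\; \frac{X + \ii Y}{\mu_1^2 - x^2} .
\end{displaymath}
The syzygy gives $X - \ii Y = (\mu_2^2 - (\mu_3 - x)^2)/\tau$.
Introduce the rational functions
\begin{displaymath}
   a = u - w\tau , \quad b = v - \frac{w}{\tau} , \qquad
   f_1 = u + w\tau , \quad f_2 = v + \frac{w}{\tau} , \quad
   f_3 = \frac{ab}{a+b}
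\end{displaymath}
and
\begin{displaymath}
   \Phi(\tau; \mu) \;=\; f_1 \mu_1^2 + f_2 \mu_2^2 + f_3 \mu_3^2 .
\end{displaymath}
Then \eqref{quadruple} turns into
\begin{equation}
\label{G}
\begin{aligned}
   G(x, \tau) \;&=\; f_1 \mu_1^2 + f_2 \mu_2^2 + a x^2 + b (\mu_3 - x)^2 \\
   \;&=\; \Phi + (a+b) \left( x - \frac{b \mu_3}{a+b} \right)^2 .
\end{aligned}
\end{equation}
As $|\tau|$ depends only on $x$ and~$\mu$, while $\arg \tau$ is
conjugate to~$x$, we have $\dot{\tau} = \ii \tau \, \partial_x G$.
From~\eqref{G} we get $(\partial_x G)^2 = 4 (a+b)(G - \Phi)$, whence
\begin{equation}
\label{R}
   \dot{\tau}^2 \;=\; 4 R(\tau; \mu, h) , \qquad
   R \;=\; \tau^2 (a+b) (\Phi - h) .
\end{equation}
Here $R$ is a polynomial in $(\tau, \mu, h)$ of degree~$4$ in~$\tau$,
with leading coefficient~$-w^2 \mu_1^2$.

\begin{lemma}
\label{simple}
Let $\mu_1 \mu_2 \mu_3 \neq 0$.
For all but finitely many~$h$ the roots of~$R$ are simple, and if $T$ is
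the period of a reduced orbit of energy~$h$, then $2T$ is a period of
$\dd\tau/\sqrt{R}$.
\end{lemma}

\begin{proof}
Write $R = R_0 - h R_1$ with
$R_1 = \tau (-w\tau^2 + (u+v)\tau - w)$.
A multiple root of~$R$ is a zero of the Wronskian of $R_0$ and~$R_1$,
which is not identically zero because the degrees differ.
If there were multiple roots for infinitely many~$h$, then one of these
zeros would be a multiple root of both $R_0$ and~$R_1$.
Now $R_1$ has a multiple root only if $u + v = \pm 2w$, namely at
$\tau = \pm 1$.
There $a = -b = \frac{1}{2}(u - v)$, so that
$R_0 = ab \mu_3^2 \neq 0$ by~\eqref{uvw}.
This proves the first claim.

We also discard the finitely many energies of the points with
$X = Y = 0$.
If $\tau$ is constant along a non-constant orbit, then
$G(\cdot, \tau) \equiv h$.
This requires $a + b = 0$ and so occurs for at most two values of~$h$.
For all remaining orbits $t \mapsto (\tau, \frac{1}{2}\dot{\tau})$ is a
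non-constant closed curve on $y^2 = R(\tau)$, along which
$\dd\tau/y = 2 \, \dd t$.
\end{proof}

\subsection{The pair}
\label{thepair}

\noindent
For~\eqref{pair} we have $\dot{x} = 2 (\lambda_1 - \lambda_2) XY$.
Eliminating $X^2$ and~$Y^2$ gives
\begin{equation}
\label{Rpair}
   \dot{x}^2 \;=\; 4 R(x; \mu, h) , \qquad
   R \;=\; - \prod_{i=1,2}
   \left( h - \lambda_i \mu^2 - (\lambda_3 - \lambda_i) x^2 \right) .
\end{equation}
For an asymmetric pair this is a quartic whose roots are generically
simple, and again $2T$ is a period of $\dd x/\sqrt{R}$.

In the two remaining cases the top is symmetric.
If $\alpha = 0$, then $K_b = -\gamma (\mu^2 - X^2)$, and if
$\gamma = \alpha^2$, then $K_b = \gamma (\mu^2 - Y^2)$.
The functions $\mu$ and~$X$ generate a linear $\T^2$--action and thus
serve as actions, as do $\mu$ and~$Y$.
In both cases $D(K_b) = -4\gamma^2 \neq 0$, and for $\alpha = 0$ we
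record
\begin{equation}
\label{symmetrictop}
   \frac{B(K_b)}{D(K_b)} \;=\; - \frac{4}{\gamma} .
\end{equation}

\section{Critical values of the energy}
\label{Critical values}

\noindent
Relative equilibria correspond to multiple roots of the quartic~$R$,
compare with~\cite{CB, EHM}.
From now on these roots, as well as $\mu$ and~$h$, may be complex.
We call a holomorphic function~$h_c(\mu)$ on a non-empty open set a
\emph{nodal branch} if $R(\cdot\,; \mu, h_c(\mu))$ has a root of
multiplicity exactly~$2$ for every $\mu$ in this set.

\begin{proposition}
\label{nodal}
Consider a quadruple or an asymmetric pair, a non-empty open set~$\cU$
of complex momenta and constants $(t_0, t_1) \neq (0,0)$.
Then there is a nodal branch~$h_c$ on an open subset of~$\cU$ for which
$t_0 D(h_c) - t_1 B(h_c)$ is not identically zero.
\end{proposition}

\begin{proof}
For the pair, $h_c = \lambda_i \mu^2$ is a nodal branch
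of~\eqref{Rpair} on $\mu \neq 0$ for $i = 1, 2$.
We obtain $t_0 D(h_c) - t_1 B(h_c) = 2 \lambda_i t_0 - 8 t_1$, and since
$\lambda_1 \neq \lambda_2$ these two numbers cannot both vanish.

For a quadruple we may assume $\mu_1 \mu_2 \mu_3 \neq 0$ on~$\cU$.
A prime on $f_i$ or~$\Phi$ stands for a derivative with respect
to~$\tau$.
The function~$f_3$ takes the values $u$ at $\tau = 0$ and $v$ at
$\tau = \infty$, so none of the~$f_i$ is constant.
Moreover $\Phi$ has poles at $0$ and~$\infty$.
It is thus a rational mapping of degree at least~$2$ and has at least
two critical values, one of which is finite.

After shrinking~$\cU$ we obtain a holomorphic function~$\tau(\mu)$ with
\begin{equation}
\label{critical}
   \Phi' \;=\; f_1' \mu_1^2 + f_2' \mu_2^2 + f_3' \mu_3^2 \;=\; 0 .
\end{equation}
Because of $f_1' = w \neq 0$ the function~$\tau(\mu)$ is not constant.
Shrinking~$\cU$ again, it avoids the zeros and poles of $a+b$ and of all
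$f_i$ and~$f_i'$.
Differentiation of~\eqref{critical} yields
\begin{displaymath}
   \Phi'' \, \frac{\partial \tau}{\partial \mu_i} \;=\; - \xi_i ,
   \qquad \xi_i \;:=\; 2 f_i' \mu_i \;\neq\; 0 .
\end{displaymath}
In particular $\Phi'' \neq 0$, so $h_c(\mu) = \Phi(\tau(\mu); \mu)$ is a
nodal branch of~\eqref{R}.
Also $\partial\tau/\partial\mu_3 \neq 0$, so $(\mu_1, \mu_2, \tau)$ are
local co-ordinates on~$\cU$.

From $\partial h_c/\partial \mu_i = 2 f_i \mu_i$ we get
$h_c'' = 2 \diag (f_1, f_2, f_3) - \xi \xi^T / \Phi''$ and hence
\begin{displaymath}
   D(h_c) \;=\; 8 f_1 f_2 f_3 \, \frac{\Psi}{\Phi''} , \qquad
   \Psi \;=\; \sum_{i=1}^3
   \left( f_i'' - \frac{2 f_i'^2}{f_i} \right) \mu_i^2 .
\end{displaymath}
Put $g_i = f_i''/f_i' - 2 f_i'/f_i$, the logarithmic derivative
of~$(1/f_i)'$.
Eliminating $\mu_3^2$ by~\eqref{critical} leaves
\begin{equation}
\label{Psi}
   \Psi \;=\; (g_1 - g_3) f_1' \, \mu_1^2 + (g_2 - g_3) f_2' \, \mu_2^2 .
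\end{equation}

Suppose that $\Psi \equiv 0$, i.e.\ that $g_1 = g_2 = g_3$ as rational
functions.
Since $g_1 = -2w/(u + w\tau)$ and $g_2 = -2v/(v\tau + w)$, the first
equality means $uv = w^2$.
The equality $g_1 = g_3$ makes $1/f_3$ a non-constant affine function
of~$1/f_1$, so that $1/f_3 = 1/a + 1/b$ has a pole at $\tau = -u/w$.
But at this point $a = 2u$ and $b = 2v$ are both non-zero.
This contradiction shows $D(h_c) \not\equiv 0$.

Inverting the rank one perturbation~$h_c''$ of a diagonal matrix we find
\begin{displaymath}
   \frac{B(h_c)}{D(h_c)} \;=\;
   \frac{\sigma_1^2}{2 f_1} + \frac{\sigma_2^2}{2 f_2} + \frac{1}{\Psi}
   \left( \sigma_1 \frac{f_1'}{f_1} \mu_1
        + \sigma_2 \frac{f_2'}{f_2} \mu_2 \right)^2 .
\end{displaymath}
This is a rational function of the independent variables
$(\mu_1, \mu_2, \tau)$.
By~\eqref{Psi} the denominator~$\Psi$ is even in~$\mu_1$, while the
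square is not, because $\sigma_1 \sigma_2 \neq 0$.
Hence $B(h_c)/D(h_c)$ is not constant, and $D(h_c)$ and~$B(h_c)$ are
linearly independent.
\end{proof}

\section{Monodromy}
\label{Monodromy}

\noindent
We need the following classical facts on elliptic integrals,
see~\cite{WW, Sil}.
If the quartic~$R$ has simple roots, then the periods of
$\dd\tau/\sqrt{R}$ form the Weierstrass lattice~$\Lambda$ whose
invariants are the two invariants of~$R$.
These are polynomials in the coefficients of~$R$, and they vanish
simultaneously only if $R$ has a root of multiplicity at least~$3$.
Near a quartic with a root of multiplicity exactly~$2$ there are
therefore holomorphic functions $\varpi \neq 0$ and~$\nome$ of the
coefficients such that
\begin{equation}
\label{tate}
   \Lambda \;=\; \varpi \cdot ( 2\pi\ii \, \Z + \Z \log \nome ) ,
\end{equation}
where $\nome$ is the discriminant of~$R$ times a nowhere vanishing
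function.

\subsection{From critical values to regular tori}

\noindent
The next result shows that a degeneracy on any open set of real tori
would be inherited by all nodal branches.

\begin{proposition}
\label{independent}
For a quadruple or an asymmetric pair the functions $D(K_b)$
and~$B(K_b)$ of the actions are linearly independent on every non-empty
open set.
\end{proposition}

\begin{proof}
Suppose that $t_0 D(K_b) - t_1 B(K_b) = 0$ on an open set, with
$(t_0, t_1) \neq (0,0)$.
Near a generic point of this set we solve $K_b(\mu, J) = h$ for
$J = J(\mu, h)$.
This function is holomorphic on a complex polydisc $\cU \times \cV$ on
which no component of~$\mu$ vanishes and $R$ has simple roots.
By~\eqref{period} and section~\ref{Dynamics} the function
$P = 4\pi \, \partial J/\partial h$ takes values in
$\Lambda \setminus \{ 0 \}$ at the real points, hence on all of
$\cU \times \cV$.

The frequencies $\Omega = \partial K_b/\partial\mu$ and
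$\nu = \partial K_b/\partial J$ are rational expressions in the first
derivatives of~$J$.
By~\eqref{bordered} the Jacobian determinant of
\begin{equation}
\label{Theta}
   (\mu, h, r) \;\mapsto\;
   ( \Omega + r\sigma, \; \nu, \; t_1 \, \sigma \cdot \mu + t_0 r )
\end{equation}
vanishes identically.
This identity persists under analytic continuation of~$J$.

Let $h_c$ be the nodal branch of proposition~\ref{nodal} and put
$\eta = h - h_c(\mu)$.
Choose $\mu^* \in \cU$ in the domain of~$h_c$ such that
\begin{equation}
\label{choice}
   t_0 D(h_c) - t_1 B(h_c) \;\neq\; 0 \quad \mbox{at $\mu^*$}
\end{equation}
and such that near $(\mu^*, h_c(\mu^*))$ the discriminant of~$R$ is a
positive power of~$\eta$ times a nowhere vanishing function.
The latter condition holds on an open dense set.

For $\mu = \mu^*$ the discriminant vanishes on a finite set~$S$ of
values of~$h$.
The period~$P$ can be continued along every path in $\C \setminus S$,
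holomorphically in $\mu$ near~$\mu^*$, and by integration in~$h$ so
can~$J$.
If the path ends near~$h_c(\mu^*)$, then \eqref{tate} gives
\begin{displaymath}
   P \;=\; \varpi \, ( 2\pi\ii \, k + l \log \nome ) , \qquad k, l \in \Z .
\end{displaymath}

We claim that $l \neq 0$ for some path.
Otherwise all continuations of~$P$ lie in $2\pi\ii \varpi \Z$, so the
primitive period $P_0 = 2\pi\ii \varpi$ is invariant up to sign under
the monodromy of~$\Lambda$ over $\C \setminus S$.
Complete it to a basis $(P_0, P_1)$ with $\im (P_1/P_0) > 0$.
Then $\exp (2\pi\ii P_1/P_0)$ is single-valued, holomorphic, nowhere
zero and bounded on $\C \setminus S$.
By Liouville's theorem it is a non-zero constant.
However, near~$h_c(\mu^*)$ it equals~$\nome$, which tends to~$0$.
This proves the claim.

We continue along a path with $l \neq 0$ and use $(\mu, \eta)$ as
co-ordinates.
Integrating $P$ with respect to~$\eta$ yields
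\begin{displaymath}
   J \;=\; U(\mu, \eta) + \eta \, W(\mu, \eta) \log \eta
\end{displaymath}
with $U$ and~$W$ holomorphic near $(\mu^*, 0)$ and
$W(\mu^*, 0) \neq 0$.
Put $\ell = 1/\log\eta$.
From $\nu = 1/J_\eta$ and $\Omega = \nabla h_c - J_\mu/J_\eta$ we obtain
\begin{displaymath}
   \nu = \frac{\ell}{M} , \qquad
   \Omega = \nabla h_c - \frac{\ell U_\mu + \eta W_\mu}{M} , \qquad
   M = W + \eta W_\eta + \ell (U_\eta + W) .
\end{displaymath}
These are holomorphic functions of $(\mu, \eta, \ell)$ near
$(\mu^*, 0, 0)$.
Now take $(\mu, \ell, r)$ as the variables in~\eqref{Theta}, put
$\mu = \mu^*$ and let $\eta \to 0$ along a ray.
Both $\ell$ and $\dd\eta/\dd\ell = -\eta \log^2 \eta$ tend to~$0$, so
the Jacobian matrix of~\eqref{Theta} converges to
\begin{displaymath}
   \begin{pmatrix}
      h_c'' & * & \sigma \\
      0 & 1/W & 0 \\
      t_1 \sigma^T & 0 & t_0
   \end{pmatrix} .
\end{displaymath}
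By \eqref{bordered} and~\eqref{choice} this matrix is invertible, a
contradiction.
\end{proof}

\subsection{Twist of the normal form}
\label{twist}

\noindent
It remains to assemble the blocks.
We now allow $\gamma = 0$ again.

\begin{theorem}
\label{nondegenerate}
Let $N \ge 4$ be even and $(\alpha, \beta) \neq (0,0)$.
Then the Liouville tori of the normal form~\eqref{K} on which both
$D(K) \neq 0$ and $B(K) \neq 0$ fill an open set of full measure.
\end{theorem}

\begin{proof}
If $\gamma = 0$, then $\alpha \neq 0$ and $K''$ is positive definite.
Let $\gamma \neq 0$.
By analyticity it suffices to show that neither determinant vanishes
identically on a connected action-angle chart.
Abbreviate $D_b = D(K_b)$ and $B_b = B(K_b)$.
From~\eqref{blocks} we get
\begin{equation}
\label{assemble}
   B(K) \;=\; \sum_b B_b \prod_{b' \neq b} D_{b'} , \qquad
   D(K) \;=\; \prod_b D_b \;+\; \frac{\gamma}{2} B(K) .
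\end{equation}
By proposition~\ref{independent} and section~\ref{thepair} we have
$D_b \not\equiv 0$ for the pair and for all quadruples.
The single mode~\eqref{single} has $D_b = \alpha^2 - \gamma$ and
$B_b = 4$.

If $\gamma = \alpha^2$, then $B(K)$ is $4$ times the product of the
other~$D_b$, and $D(K) = \frac{1}{2} \gamma B(K)$.
Neither vanishes identically.

If $\gamma \neq \alpha^2$ we divide~\eqref{assemble} by $\prod D_b$.
We then have to show that $\kappa = \sum_b B_b/D_b$ is neither
identically~$0$ nor identically~$-2/\gamma$.
The summands depend on disjoint sets of variables.
By proposition~\ref{independent} the sum is thus non-constant as soon as
there is a quadruple or an asymmetric pair.
This leaves only $N = 4$ with $\alpha = 0$, where \eqref{symmetrictop}
gives $\kappa = -8/\gamma$.
\end{proof}

\section{Invariant tori}
\label{Tori}

\noindent
We use the classical {\sc kam}~theorem in the following form.

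\begin{theorem}[see P\"oschel \cite{Poe}]
\label{kam}
Let $g$ be real analytic near a closed ball $O \subset \R^n$, with
$\nabla g$ a diffeomorphism there.
Fix a complex neighbourhood of $O \times \T^n$.
There are $\rho_*, C > 0$ such that the following holds for every
$\omega \in \R^n$ and every real analytic~$f$ that is bounded by
$\rho < \rho_*$ on this neighbourhood.
Up to a set of measure $C \sqrt{\rho}$, the domain $O \times \T^n$ is
filled by quasi-periodic tori of $\omega \cdot A + g(A) + f(A, \phi)$,
on each of which $A$ varies by at most~$C \sqrt{\rho}$.
\end{theorem}

\begin{remark}
It is essential that the constants do not depend on~$\omega$, a fact
also exploited in~\cite{Bou}.
In~\cite{Poe} the result is deduced from a theorem with the frequencies
as parameters (Theorem~A there), and $\omega$ only translates their
domain.
The smallness condition involves just $g''$, $f$ and the sizes of the
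complex neighbourhoods.
The excluded frequencies lie in a boundary layer and in strips of
prescribed widths, and the bound on their measure is invariant under
translation.
\end{remark}

\subsection{Even rings}

\begin{proof}[Proof of theorem~\ref{main}]
Put $E = \varepsilon^2$ and scale $z \mapsto \varepsilon z$ in the
co-ordinates of theorem~\ref{nf}.
Then $\Sigma_E$ becomes the level set $\{ H_\varepsilon = 1 \}$ of
\begin{displaymath}
   H_\varepsilon(z) \;=\; \varepsilon^{-2} H(\varepsilon z) \;=\;
   L + \frac{\varepsilon^2}{2N} K + O(\varepsilon^3) .
\end{displaymath}
Let $\tilde{H}_\varepsilon$ be the function that is homogeneous of
degree~$2$ in~$z$ and equals~$1$ on this level set.
By the implicit function theorem it is analytic in $(z, \varepsilon)$
for $z \neq 0$ and small~$\varepsilon$, with
$\tilde{H}_\varepsilon = L + \varepsilon^2 K/(2NL) + O(\varepsilon^3)$.
Hence
\begin{equation}
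\label{F}
   F_\varepsilon \;:=\; \varepsilon^{-2} \tilde{H}_\varepsilon
   + \tfrac{1}{2} \tilde{H}_\varepsilon^2
   \;=\; \varepsilon^{-2} L + g + O(\varepsilon) , \qquad
   g \;=\; \frac{K}{2NL} + \frac{L^2}{2} ,
\end{equation}
uniformly on a complex neighbourhood of the shell $\{ 1 \le L \le 2 \}$.

In an action-angle chart $K/L$ is homogeneous of degree~$1$
by~\eqref{euler}, so its Hessian annihilates the radial vector~$A$.
The splitting $\R A \oplus \ker L$ is therefore orthogonal for~$g''$.
We have $g''(A, A) = L^2 \neq 0$, while on $\ker L$ the form~$g''$
equals $K''/(2NL)$.
Thus $g''$ is invertible wherever $B(K) \neq 0$, which by
theorem~\ref{nondegenerate} is an open set of full measure.

Up to an arbitrarily small measure the shell is consequently covered by
finitely many domains $O \times \T^n$ to which theorem~\ref{kam}
applies.
We fix these domains and let $\varepsilon \to 0$.
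As $\varepsilon^{-2} L$ is linear in the actions, quasi-periodic tori
of~\eqref{F} fill them up to measure~$O(\sqrt{\varepsilon})$.

Since $F_\varepsilon$ is an increasing function
of~$\tilde{H}_\varepsilon$, these are quasi-periodic tori
of~$\tilde{H}_\varepsilon$ as well.
Dilations commute with the flow of~$\tilde{H}_\varepsilon$, so each
torus can be dilated into
$\{ \tilde{H}_\varepsilon = 1 \} = \{ H_\varepsilon = 1 \}$.
There the vector fields of $\tilde{H}_\varepsilon$ and~$H_\varepsilon$
differ by a positive analytic factor.
An analytic time change of a Diophantine linear flow is analytically
conjugate to a linear flow with proportional frequencies, as one sees by
solving one cohomological equation.
We have thus obtained quasi-periodic tori of~$H_\varepsilon$.

The cone over these tori contains all but an arbitrarily small part of
the shell.
On $\{ H_\varepsilon = 1 \}$ the normalized Liouville measure has a
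density that tends uniformly to~$1$ with respect to the radial
projection of the normalized volume of the shell.
This gives the measure estimate.

Finally, each $I_k + I_{N-k}$ is a linear function of the actions and
thus varies by $O(\sqrt{\varepsilon})$ on our tori.
In the scaled variables the normalizing transformation is
$O(\varepsilon)$--close to the identity.
Hence $E_k/E$ varies by~$O(\sqrt{\varepsilon})$.
\end{proof}

\subsection{Fixed ends and odd rings}

\begin{proof}[Proof of theorem~\ref{others}]
In both cases the normal form is $K = \frac{1}{4} \gamma L^2 + K_0$ with
a quadratic form~$K_0$ in the harmonic actions, so that
\begin{displaymath}
   B(K) \;=\; B(K_0) , \qquad
   D(K) \;=\; D(K_0) + \frac{\gamma}{2} B(K_0) .
\end{displaymath}
If $B(K_0) \neq 0$ the previous proof applies.
If $B(K_0) = 0$ but $D(K_0) \neq 0$, then $D(K) \neq 0$ and
theorem~\ref{kam} applies directly to $\varepsilon^{-2} H_\varepsilon$.
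So we only have to exclude that both determinants of~$K_0$ vanish.
For the odd ring $D(K_0) = \prod u_k \neq 0$ by assumption.

The chain with $m$ moving particles and fixed ends is the invariant
subspace $q_{-j} = -q_j$, $p_{-j} = -p_j$ of the ring with $N = 2m+2$.
Its normal form is the restriction of~\eqref{K}, see~\cite{Rin06, HK09}.
On this subspace $z_{N-k} = \ee^{-2\pi\ii k/N} z_k$, and in particular
$z_{N/2} = 0$.
Hence $K_0$ is the sum of the forms
\begin{displaymath}
   u \mu_1^2 + v \mu_2^2 - 2 w \mu_1 \mu_2
\end{displaymath}
coming from the quadruples and, if $4$ divides~$N$, of
$(\alpha^2 - \gamma) \mu^2$ coming from the pair.
For $\gamma = 0$ this is positive definite, so let $\gamma \neq 0$.

A binary block is singular if and only if
\begin{equation}
\label{singular}
   uv - w^2 \;=\; \alpha^2 (\alpha^2 - \gamma) - 3 \gamma^2 s^2 c^2
   \;=\; 0 .
\end{equation}
This holds for at most one $k < N/4$, and for none if
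$\gamma = \alpha^2$.
Thus the kernel of~$K_0''$ has dimension at most one.
If it comes from the pair, then $L$ does not vanish on it.
If it comes from a binary block, then it is spanned by $(w, u)$, where
$L$ takes the value $4c (\alpha^2 + \gamma s^2)$.
Were this zero, \eqref{singular} would give $s^2 = \frac{1}{2}$,
contrary to $k < N/4$.
Therefore $D(K_0) = 0$ implies $B(K_0) \neq 0$.
\end{proof}

\section{Conclusions}
\label{Conclusions}

\noindent
The resonant terms of the even ring make its actions transcendental, and
this works in favour of {\sc kam}~theory.
For odd~$N$ the twist is constant and can be destroyed by tuning
$\beta/\alpha^2$.
For even~$N$ the twist of every quadruple varies from torus to torus
whenever $\gamma \neq 0$, and no parameter value has to be excluded.
The exact resonances of order five and higher, however numerous, only
affect a vanishing part of the energy surface.

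Three questions are not settled here.
The threshold~$E_*$ depends on~$N$, and our argument gives no estimate
for this dependence.
For odd rings with $\gamma s_k^2 = \alpha^2$ the $1{:}1$~resonance
between the modes $k$ and $N-k$ is not lifted at order~$4$, so higher
order terms of the normal form are needed.
The same is true for all chains with $\alpha = \beta = 0$.

\end{document}
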